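\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Recovering the clonal genealogy of bacteria\\ after recombination has overwritten it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bacterial cells are related by a tree of cell divisions, the \emph{clonal genealogy}. In many species, recombination has replaced every locus many times along this tree, and it is disputed whether the tree can then be recovered at all. We answer this question for the coalescent with gene conversion, with $L$ loci that are transferred separately at a large rate $r$. There is an all-or-nothing transition at $L=r^3$, up to logarithmic factors. Above it, the dated gene trees of three or more genomes give the clonal genealogy exactly, including its branch lengths, with probability tending to one. Below it, they are asymptotically independent of the clonal genealogy. By contrast, exponentially many loci are needed before two genomes share even one clonally inherited locus. We also obtain recovery from sequences of polynomial length.
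\end{abstract}

\section{Introduction}
Bacteria reproduce by division, so any sample of cells is related by a single tree, the \emph{clonal genealogy}. Their genes need not follow this tree, because homologous recombination replaces short segments of the genome by copies from other cells. The part that has escaped replacement is called the \emph{clonal frame} \cite{MB}. Widely used methods infer the clonal genealogy by separating this frame from the imported segments \cite{DF,Cro}.

In many species no such frame is left. Gene trees may agree no better than random trees \cite{Feil}, and distant strains of \emph{E.~coli} retain hardly any clonal stretches \cite{Dix}. Can the clonal genealogy still be recovered? Hedge and Wilson \cite{HW} found in simulations that whole-genome phylogenies recover its topology but not its branch lengths; see also \cite{SB}. Sakoparnig, Field and van Nimwegen \cite{SFN} argue that for many species these phylogenies do not reflect clonal ancestry. In the words of their preprint, each locus ``has been overwritten so many times by recombination that it is impossible to reconstruct the clonal phylogeny''. We know of no theorem that decides the question, even in the standard neutral model.

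The closest mathematical work concerns species trees under random lateral transfer \cite{RS,SLHS,DR}. The recovery guarantees in these papers require an upper bound on the transfer rate. Identifiability in related models is studied in \cite{KLW,OS}, and recovery of the topology of an ancestral recombination graph in \cite{HIH}. In our setting the number of transfers per locus and branch tends to infinity, and the donors belong to a large unsampled population.

We determine, up to logarithmic factors, how many loci are needed when each is transferred at rate $r$. Theorem~\ref{T1} shows that an explicit estimator recovers the clonal genealogy exactly from the dated trees of $r^3(\log r)^8$ loci. Theorem~\ref{T2} shows that with $o(r^3/(\log r)^5)$ loci no method does better than guessing. Theorem~\ref{T3} replaces gene trees by sequences. Recovery is possible because all loci pass through the same cell divisions. Each locus follows the clonal genealogy only briefly, but the brief stretches overlap and can be joined.

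Section~\ref{S:model} defines the model, Section~\ref{S:results} states the results, and Section~\ref{S:disc} discusses their meaning and limits. Section~\ref{S:tool} develops estimates for one locus given all cell divisions. The theorems are proved in Section~\ref{S:proofs}.

\section{The model}\label{S:model}
Time runs backwards, in coalescent units, and is called \emph{depth}. We sample $n$ genomes with $L$ loci each. An additional locus $0$ is never transferred and records the ancestry of the cells.

\begin{definition}[Coalescent with gene conversion]\label{def:model}
The lineages $(i,\ell)$, $1\le i\le n$, $0\le\ell\le L$, are grouped into cells. At depth $0$ there are $n$ cells, and cell $i$ contains $(i,0),\dots,(i,L)$.
\begin{itemize}
\item Each pair of cells merges at rate $1$. Two lineages of the same locus that come to lie in one cell coalesce.
\item Each lineage of a locus $\ell\ge1$ leaves its cell at rate $r$ and forms a new cell. Empty cells are discarded.
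\end{itemize}
Let $T^\ell_{ij}$ be the depth at which $(i,\ell)$ and $(j,\ell)$ coalesce, and put $T_{ij}=T^0_{ij}$. We call $\cT=(T_{ij})_{i,j}$ the \emph{clonal genealogy} and $\cT^\ell=(T_{ij}^\ell)_{i,j}$ the \emph{gene tree} of locus $\ell$. The data are $\cD=(\cT^1,\dots,\cT^L)$.
\end{definition}

Each of these trees, taken alone, is Kingman's coalescent \cite{King}.

\begin{remark}[Tracts]
In the model of \cite{WH,DLDF}, a transfer replaces a tract of adjacent sites. If tracts have length at most $d$, then no event affects two sites more than $d$ apart. The joint genealogy of such sites is therefore given by Definition~\ref{def:model}, with $r$ the rate at which a site is covered.
\end{remark}

\begin{remark}[Loss of the clonal frame]\label{rem:frame}
The probability that genomes $i$ and $j$ both inherit some locus from their clonal common ancestor without a transfer is at most
\[
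\EE\big[1\wedge Le^{-2rT_{ij}}\big]\le\frac{1+\log L}{2r}.
\]
As $r\to\infty$, no such locus remains unless $L$ grows exponentially in $r$.
\end{remark}

\section{Results on Recovery}\label{S:results}
Throughout, $n$ is fixed, $r$ is known and tends to infinity, and $L$ may depend on $r$. \emph{With high probability} means with probability tending to one.

\begin{definition}[Chaining estimator]\label{def:est}
Take three genomes, labelled $1,2,3$. Form a directed graph whose vertices are these genomes and the coalescence times in their gene trees.
\begin{itemize}
\item There is an edge from genome $i$ to time $\tau$ if, for both $j\ne i$, at least $r^{-3/2}L$ loci have $T^\ell_{ij}=\tau$.
\item There is an edge from $\tau$ to $\tau'>\tau$ if, for every ordering $(a,b,c)$ of the genomes, at least $r^{-3}(\log r)^{-7}L$ loci have $T^\ell_{ab}=\tau$ and $T^\ell_{ac}=\tau'$.
\end{itemize}
Let $\widehat T_{ij}$ be the smallest time that can be reached from both $i$ and $j$, or $\infty$ if there is none. For $n>3$, use any fixed triple containing $i$ and $j$.
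\end{definition}

\begin{theorem}[Exact recovery]\label{T1}
Let $n\ge3$ and $L\ge r^3(\log r)^8$. Then, with high probability, $\widehat T_{ij}=T_{ij}$ for all $i\neq j$.
\end{theorem}

\begin{theorem}[No recovery]\label{T2}
Let $n\ge2$ and $L=o(r^3/(\log r)^5)$. Then
\[
\sup_{\mathcal A,\mathcal B}\big|\PP(\cT\in\mathcal A,\ \cD\in\mathcal B)-\PP(\cT\in\mathcal A)\,\PP(\cD\in\mathcal B)\big|\longrightarrow0,
\]
where the supremum is over all measurable sets. In particular, any estimator of the clonally closest pair among three genomes is correct with probability $1/3+o(1)$.
\end{theorem}

For the last result, let mutations occur on each lineage of each locus at rate $\theta/2$, always at a new site. Only the resulting sequences are observed.

\begin{theorem}[Recovery from sequences]\label{T3}
Let $n\ge3$.
\begin{enumerate}
\item If $L\ge r^3(\log r)^8$ and $\theta\ge r^{13}$, there is an estimator that, with high probability, finds all $T_{ij}$ to within $r^{-6}$.
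\item If infinitely many loci are observed, then for any $\theta=\theta(r)>0$ there is a randomized estimator that, with high probability, finds all $T_{ij}$ exactly.
\end{enumerate}
\end{theorem}

\section{Discussion: Consequences for Bacterial Phylogenies}\label{S:disc}
Loss of the clonal frame and loss of information about the clonal genealogy happen at very different rates of recombination. With $L$ loci, the frame is lost when $r\gg\log L$, by Remark~\ref{rem:frame}. The information survives until $r=L^{1/3+o(1)}$. Hence the fact that every locus has been overwritten many times does not imply that reconstruction is impossible. This does not contradict the empirical findings of \cite{SFN}, and it does not say that a phylogeny of the concatenated alignment is correct.

The exponent $3$ has a simple heuristic explanation. At a given depth, most of the ancestral material of a genome lies in about $r$ cells. Two lineages of a locus therefore coalesce at a prescribed division of one of these cells with probability about $r^{-2}$. Take a second division, about $1/r$ deeper. If it is ancestral to the first, the merged lineage reaches it without a transfer with constant probability, and a third lineage joins it there with probability about $1/r$. If it is not ancestral, a transfer to the right cell is also needed. So pairs of coalescence times recur with frequency $r^{-3}$ along clonal lines, and with frequency $r^{-4}$ otherwise.

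The results concern the information present in a neutral, unstructured population, and we do not propose the estimator as a practical method. The following points remain open.
\begin{itemize}
\item \emph{Logarithms}: The powers of $\log r$ in Theorems~\ref{T1} and~\ref{T2} do not match.
\item \emph{Two genomes}: The estimator needs $n\ge3$.
\item \emph{Few mutations}: The bound $\theta\ge r^{13}$ is far above realistic values. For bounded $\theta$, Theorem~\ref{T3} gives no bound on the number of loci.
\item \emph{Linkage}: Theorem~\ref{T2} does not cover the extra information in sites that are transferred together.
\end{itemize}

\section{Gene Trees Given the Cell Divisions}\label{S:tool}
We place all loci on one graphical representation of a Moran model and give each locus its own transfers. Baumdicker and Pfaffelhuber \cite{BP} use such a construction for non-homologous transfer. Given the cell divisions, the loci are independent systems of coalescing random walks, as in the conditional coalescents for selfing populations of \cite{NWF,FNW}. We twice compute a variance from two conditionally independent copies. This is a standard device for random environments; see \cite{BS,ABFW}.

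Take $N$ sites, $[N]=\{1,\dots,N\}$. For each ordered pair $x\ne y$, place arrows $x\to y$ along the depth axis at rate $1/2$. An arrow means that the cell at $x$ is a daughter of the cell at $y$. Write $\omega$ for the set of arrows and $\PP_\omega$ for probability given $\omega$. The \emph{line} from site $x$ at depth $u$ follows the arrows, and its position at depth $s\ge u$ is $A_{u,s}(x)$. Paths are right-continuous. \emph{Line $i$} is $A_{0,\cdot}(i)$, and $T_{ij}$ is the meeting time of lines $i$ and $j$.

A \emph{walker} follows the arrows and, at rate $r$, \emph{jumps} to a uniformly chosen site. For each locus take walkers $W_1,\dots,W_n$ with $W_i(0)=i$, all independent given $\omega$. Lineage $i$ starts on $W_i$. When two lineages meet, they coalesce and follow the walker with the smaller index. Given $\omega$, the gene trees are independent with a common law $Q$.

This construction differs from Definition~\ref{def:model} only when a lineage jumps to an occupied site, which has probability at most $n(L+1)/N$ per jump. Only finitely many jumps occur before all trees are complete. So the law of $(\cT,\cD)$ converges in total variation as $N\to\infty$, and we may take $N$ as large as we like in terms of $r$ and $L$. We do so without further comment. Averaged over $\omega$, two lines meet at rate $1$, and two walkers at rate $\lambda=1+2r/N=1+o(1)$. Constants $c,C>0$ may depend on fixed parameters, but not on $r$, $L$ or $N$.

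Put $\mu_{u,s}(x)=\#\{y:A_{u,s}(y)=x\}/N$ and
\[
m_s(x)=\int_0^s re^{-r(s-v)}\mu_{v,s}(x)\,dv,\qquad \eps=\frac{70\log r}{r}.
\]
Decomposing at the last jump shows that, given any path of a walker $W$ up to depth $u$,
\begin{equation}\label{eq:last}
\PP_\omega\big(W\text{ jumps in }(u,s],\ W(s)=x\big)=\int_u^s re^{-r(s-v)}\mu_{v,s}(x)\,dv\le m_s(x).
\end{equation}

\begin{lemma}[Ancestral material is spread out]\label{l:spread}
For fixed $t$, the event $G_t=\{m_s(x)\le\eps\text{ for all }s\le t,\ x\in[N]\}$ holds with high probability.
\end{lemma}

\begin{proof}
Let $k=\lceil\log r\rceil$ and $\|f\|_k=(\EE\sum_xf(x)^k)^{1/k}$. Then $\|\mu_{s-v,s}\|_k^k$ is the probability that the lines from $k$ independent uniform sites all merge within time $v$. Bounding each exponential density by its rate, this is at most
\[
\frac{v^{k-1}}{(k-1)!}\prod_{j=2}^k\binom j2+\frac{k^2}N=k!\Big(\frac v2\Big)^{k-1}+\frac{k^2}N .
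\]
The inequalities of Minkowski and Jensen give
\[
\|m_s\|_k\le kr^{-1+1/k}+(k^2/N)^{1/k}\le3k/r.
\]
Hence $\PP(\max_xm_s(x)>3e^2k/r)\le e^{-2k}\le r^{-2}$. Take a union bound over the multiples of $1/r$ in $[0,t+1]$. For the remaining depths, use $m_s(x)\le e\,m_{s'}(A_{s,s'}(x))$ for $s\le s'\le s+1/r$. Finally, $3e^3k/r\le\eps$ for large $r$.
\end{proof}

\begin{lemma}[Three lineages stay apart]\label{l:apart}
Let $S_t$ be the $\PP_\omega$-probability that no two of $W_1,W_2,W_3$ meet in $[0,t]$. For fixed $t$, $S_t\to e^{-3t}$ in probability.
\end{lemma}

\begin{proof}
We have $\EE S_t=e^{-3\lambda t}$. Take a second triple $W_1',W_2',W_3'$, independent of the first given $\omega$. Then $f(s)=\EE S_s^2$ is the probability that there is no meeting within either triple by depth $s$.

Two walkers separate at rate at least $r$ and meet at rate at most $2$. So the probability $p(s)$ that $W_i(s)=W_j'(s)$ for some $i,j$ is at most $9(e^{-rs}+2/r)$. When all six walkers are at different sites, meetings within the triples occur at total rate $6\lambda$. Thus $-f'\ge6\lambda(f-p)$, which gives $f(t)\le e^{-6\lambda t}+C/r$. The variance of $S_t$ therefore tends to zero.
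\end{proof}

Next we show that walkers can enter a clonal line at short intervals.

\begin{definition}[Tributary]
A \emph{tributary} of line $i$ in an interval $I$ is a set $B\subset I\times[N]$ together with a time $\tau\in I$, its \emph{mouth}, with the following property. For every $(u,x)\in B$ we have $u<\tau$, and the line from $(u,x)$ first meets line $i$ at depth $\tau$. The size $|B|$ is taken with respect to Lebesgue measure times the uniform distribution on $[N]$.
\end{definition}

\begin{lemma}[Tributaries are frequent]\label{l:trib}
Let $g=1/(r\log r)$. There is a constant $K_0$ such that, for fixed $K\ge K_0$ and $t$, the following holds with high probability. Every interval $I_k=[kK/r,(k+1)K/r)\subset[0,t]$ contains, for every $i\le n$, a tributary of line $i$ of size at least $g^2/6$.
\end{lemma}

\begin{proof}
For $\tau\in(g,2g)$, let $g^2X_\tau$ be the size of the set of points in $[0,g]\times[N]$ whose line first meets line $i$ at $\tau$. Only finitely many $X_\tau$ are non-zero. Put $X=\sum_\tau X_\tau$.

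We compute moments by starting lines at independent uniform points of $[0,g]\times[N]$. First, $g^p\EE X^p$ is the probability that $p$ such lines all first meet line $i$ in $(g,2g)$. For $p=1$ this is at most $g$. For $p=4$, apart from an event of probability $O(1/N)$, it requires four mergers among five lines within time $2g$, so it is at most $Cg^4$. Second, $g^2\EE\sum_\tau X_\tau^2$ is the probability that two such lines first meet line $i$ at the same time in $(g,2g)$. This happens if they first merge with each other and then with line $i$, both in $(g,2g)$. That has probability at least $e^{-6g}g^2/2-O(1/N)$. Thus
\[
\EE X\le1,\qquad\EE X^4\le C,\qquad\EE\sum_\tau X_\tau^2\ge\frac13 .
\]
Call the block $[0,2g)$ \emph{good} if some $X_\tau\ge1/6$. Then
\[
\frac13\le\frac16\EE X+\EE[X^2;\text{good}]\le\frac16+\sqrt{C\,\PP(\text{good})},
\]
so $\PP(\text{good})\ge c$ for an absolute constant $c$.

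Define goodness of the later blocks of length $2g$ in the same way. These events are independent, since their probabilities do not depend on the site at which line $i$ enters the block. Each $I_k$ contains at least $\frac K2\log r-2$ blocks. For large $K$, it contains no good block with probability at most $r^{-2}$. There are $O(r)$ intervals.
\end{proof}

The last two lemmas serve the lower bound. Put
\[
\Delta=\frac{4\log r}r,\qquad\eta=\frac{(\log r)^4}{r^2},\qquad
\widetilde m_s(x)=\int_{s-\Delta}^sre^{-r(s-v)}\mu_{v,s}(x)\,dv .
\]
Sites $x,y$ are \emph{twins at depth $s$} if $|\widetilde m_s(x)-\widetilde m_s(y)|\le\eta$.

\begin{lemma}[Existence of twins]\label{l:twins}
Fix $s>0$, $J\in\mathbb N$ and a site $y$. With high probability, $A_{s-\Delta,s}(y)$ has at least $J$ twins at depth $s$.
\end{lemma}

\begin{proof}
By symmetry take $y=1$. Let $M=\lfloor r/(\log r)^2\rfloor$ and $a_l=A_{s-\Delta,s}(l)$ for $l\le M$. Cut $[0,\eps]$ into at most $71r/(\log r)^3$ intervals of length at most $\eta$. Call $l$ \emph{poor} if $a_l$ differs from all other $a_{l'}$, and $\widetilde m_s(a_l)$ lies in an interval containing the $\widetilde m_s$-values of fewer than $J$ sites.

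At most $71Jr/(\log r)^3$ indices are poor. By exchangeability, index $1$ is poor with probability at most $C/\log r$. Also, $a_1$ equals another $a_l$ with probability at most $M\Delta\le4/\log r$. On $G_s$, outside these two events, $a_1$ has at least $J$ twins.
\end{proof}

To \emph{rewire} by a permutation $\sigma$ of $[N]$ at depth $s$ means to move every line and walker from its site $x$ to $\sigma(x)$ at that depth. We write $\|\cdot\|$ for the total variation norm of a signed measure.

\begin{lemma}[Exchanging twins]\label{l:swap}
Fix $s>0$. Let $\sigma$ be a product of at most $n$ disjoint transpositions of twins at depth $s$. Allow further rewirings at depths less than $s-2\Delta$. Assume that all these permutations are determined by the arrows up to depth $s$ and by independent randomness. Let $Q^-$ and $Q^+$ be the laws of a gene tree, given $\omega$ and the permutations, without and with rewiring by $\sigma$ at depth $s$. Then
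\[
\EE\big[\|Q^+-Q^-\|;\,G_s\big]\le C\eta\Delta=\frac{4C(\log r)^5}{r^3}.
\]
\end{lemma}

\begin{proof}
Condition on the permutations and on the arrows up to depth $s$, and assume $G_s$. Let $F$ be the history of the gene tree up to depth $s$. Let $Y$ list the sites of its remaining lineages at that depth, before $\sigma$ is applied. Write $\nu^-$ and $\nu^+$ for the laws of $(F,Y)$ and $(F,\sigma Y)$.

\medskip\noindent
\emph{Step 1: $\|\nu^+-\nu^-\|\le C\eta$.}
By \eqref{eq:last} and $e^{-r\Delta}=r^{-4}$, at any depth in $[s-\Delta,s]$ a walker is at a given site with probability at most $2\eps$. Let $V_i$ be the event that $\sigma$ moves $W_i(s)$, so that $\PP(V_i)\le4n\eps$. Let $V=\bigcup_iV_i$, and let $H$ be the event that two walkers share a site at some depth in $[s-\Delta,s]$.

We first bound the probability that $V_i$ occurs and $W_j,W_k$ share a site in this window. We may assume $k\ne i$. Condition on all walkers except $W_k$. Cut the window at the jumps of $W_j$, and at further points, into intervals of length at most $1/r$. The number of jumps is Poisson with mean $4\log r$, so $C\log r$ intervals suffice except with probability $r^{-2}$.

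Suppose $W_k$ shares a site with $W_j$ in such an interval $[u,v)$. From the first such time, it makes no jump up to $v$ with probability at least $1/e$, and then $W_k(v)=A_{u,v}(W_j(u))$. So each interval contributes at most $2e\eps$, and
\[
\PP(H\cap V)\le C(\eps^2\log r+r^{-2})\le C\eta .
\]

Define $(F_0,Y_0)$ like $(F,Y)$, but ignore meetings after depth $s-\Delta$. Given the walkers up to depth $s-\Delta$, the history $F_0$ is fixed and the entries of $Y_0$ are independent. Each entry has law $\widetilde m_s$ plus an atom of mass $r^{-4}$. The permutation $\sigma$ changes such a law by at most $2n\eta+2r^{-4}$ in norm. Outside $H$ we have $(F,Y)=(F_0,Y_0)$, and outside $V$ both $Y$ and $Y_0$ are fixed by $\sigma$. Hence
\[
\|\nu^+-\nu^-\|\le n(2n\eta+2r^{-4})+4\PP(H\cap V)\le C\eta .
\]

\medskip\noindent
\emph{Step 2: The deeper part of the tree.}
For a list $y$ of $q\le n$ distinct sites, let $R_y$ be the law, given the arrows beyond depth $s$, of the tree of $q$ lineages started from $y$ at depth $s$. Put $y^0=(1,\dots,q)$. Couple $R_y$ and $R_{y^0}$ by using the same jump times and targets. The two trees agree if every walker jumps in $(s,s+\Delta]$ and neither system has a meeting in this interval. Averaging over the arrows beyond $s$ gives
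\[
\EE\|R_y-R_{y^0}\|\le2(nr^{-4}+2n^2\Delta)\le C\Delta .
\]
The measures $\nu^\pm$ have the same $F$-marginal, and $F$ determines $y^0$. Therefore
\[
Q^+-Q^-=\int\delta_F\otimes(R_y-R_{y^0})\,(\nu^+-\nu^-)(dF,dy).
\]
Since $\nu^\pm$ do not depend on the arrows beyond $s$, the expected norm is at most $C\Delta\|\nu^+-\nu^-\|$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{S:proofs}

\subsection{Proof of Theorem \ref{T1}}
It suffices to treat $n=3$. Fix $t\ge2$, and then $K\ge K_0$ with $3e^{-K}\le e^{-3t}/4$. We work with $\omega$ such that $G_t$ holds, $S_t\ge e^{-3t}/2$, the tributaries of Lemma~\ref{l:trib} exist, and
\begin{equation}\label{eq:range}
(\log r)/r\le T_{ij}\le t-1\qquad\text{for all }i\ne j .
\end{equation}
By Lemmas~\ref{l:spread}, \ref{l:apart} and~\ref{l:trib}, these $\omega$ have probability at least $1-3e^{-(t-1)}-o(1)$. We show that the estimator succeeds with $\PP_\omega$-probability $1-o(1)$, uniformly over them. Letting $t\to\infty$ then proves the theorem.

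For an arrow at depth $\tau$, let $z(\tau)$ be its head. Write $i\prec\tau$ if $A_{0,\tau}(i)=z(\tau)$. For arrows at depths $\tau<\tau'$, write $\tau\prec\tau'$ if $A_{\tau,\tau'}(z(\tau))=z(\tau')$. This relation is transitive.

\medskip\noindent
\emph{Step 1: All edges ending at depth at most $t$ respect $\prec$.}
Both thresholds in Definition~\ref{def:est} are at least $\log r>1$. Almost surely, a time that occurs at two loci is the time of an arrow. Two lineages that coalesce at such a time $\tau$ are then at $z(\tau)$.

Call genome $i$ \emph{exposed at $\tau$} if $i\prec\tau$ and $\tau<(\log r)/r$. By \eqref{eq:range}, at most one genome is exposed at a given time. If $i$ is not exposed at $\tau$, then \eqref{eq:last} gives
\begin{equation}\label{eq:exp}
\PP_\omega(W_i(\tau)=z(\tau))\le\eps+1/r\le2\eps .
\end{equation}

Suppose $i\not\prec\tau$. Then $i$ is not exposed at $\tau$, and neither is some $j\ne i$. Two lineages move as independent walkers until they meet, so
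\begin{equation}\label{eq:false1}
\PP_\omega(T^\ell_{ij}=\tau)\le4\eps^2 .
\end{equation}

Suppose $\tau<\tau'$ and $\tau\not\prec\tau'$. If a genome is exposed at $\tau$, call it $c$. It is not exposed at $\tau'$, since otherwise $\tau\prec\tau'$. If none is exposed at $\tau$, let $c$ be any genome not exposed at $\tau'$. In both cases the other two genomes $a,b$ are not exposed at $\tau$.

The event $\{T^\ell_{ab}=\tau,\ T^\ell_{ac}=\tau'\}$ requires $W_a(\tau)=W_b(\tau)=z(\tau)$ and $W_c(\tau')=z(\tau')$. It also requires that $W_{\min(a,b)}$ jumps in $(\tau,\tau']$ and is at $z(\tau')$ at depth $\tau'$. By \eqref{eq:last} and \eqref{eq:exp},
\begin{equation}\label{eq:false2}
\PP_\omega(T^\ell_{ab}=\tau,\ T^\ell_{ac}=\tau')\le8\eps^4 .
\end{equation}

Consider either kind of edge, and let $\alpha L$ be its threshold. A given wrong edge requires a specified event, of probability $q$ say, to occur at $\kappa=\lceil\alpha L\rceil\ge\log r$ or more loci. This has probability at most $\binom L\kappa q^\kappa\le(eq/\alpha)^\kappa$. By \eqref{eq:false1} and \eqref{eq:false2}, $eq/\alpha\le r^{-1/3}$. The values $q$ sum to at most $6$, because for a fixed choice of genomes the events are disjoint. So some wrong edge of this kind is present with probability at most
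\[
\frac{6e}{\alpha}\,r^{-(\kappa-1)/3}\longrightarrow0 .
\]

\medskip\noindent
\emph{Step 2: Three tributaries produce an edge.}
Let $k\ge1$ and $[u,v)=I_k\cup I_{k+1}\cup I_{k+2}\subset[0,t]$. Let $B_1,B_2,B_3\subset[u,v)\times[N]$ have size at least $g^2/6$, and let $\tau<\tau'<v$. Assume that, for any choice of one point from each set,
\begin{itemize}
\item the lines from the first two points first meet at $\tau$;
\item the line from the third point first meets either of them at $\tau'$;
\item all three are on line $i$ at depth $\tau'$.
\end{itemize}
We claim that, for every ordering $(a_1,a_2,a_3)$ of the genomes,
\begin{equation}\label{eq:true}
\PP_\omega(T^\ell_{a_1a_2}=\tau,\ T^\ell_{a_1a_3}=\tau')\ge\frac{c}{r^3(\log r)^6}.
\end{equation}

Let $H$ be the event that all three walkers jump in $(0,u]$, that no two meet in $[0,u]$, and that the four sites
\[
A_{u,v}(W_1(u)),\quad A_{u,v}(W_2(u)),\quad A_{u,v}(W_3(u)),\quad A_{0,v}(i)
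\]
are distinct. A walker makes no jump in $(u,v]$ with probability $e^{-3K}$. So \eqref{eq:last} gives, for every site $x$,
\[
\PP_\omega\big(W\text{ jumps in }(0,u],\ A_{u,v}(W(u))=x\big)\le e^{3K}\eps .
\]
Hence $\PP_\omega(H)\ge S_t-3e^{-K}-6e^{3K}\eps\ge e^{-3t}/8$.

Now require, for $p=1,2,3$, that $W_{a_p}$ jumps exactly once in $(u,v]$, with time and target in $B_p$. This is independent of $H$ and has probability
\[
\prod_{p=1}^3r|B_p|e^{-3K}\ge c\,(rg^2)^3=\frac{c}{r^3(\log r)^6}.
\]
Before these jumps, the walkers follow lines that at depth $v$ differ from each other and from line $i$. After its jump, each walker follows a line that is on line $i$ at depth $v$. So two walkers can meet only after both have jumped. The assumptions on $B_1,B_2,B_3$ then give coalescence times $\tau$ and $\tau'$. This proves \eqref{eq:true}.

The expected number of loci showing this event is at least $c(\log r)^2$, and exceeds the threshold by a factor of at least $c\log r$. By the Chernoff bound, the edge $\tau\to\tau'$ is missing with probability at most $Ce^{-c(\log r)^2}$.

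\medskip\noindent
\emph{Step 3: Chaining.}
Let $B^i_k$ be a tributary of line $i$ in $I_k$ from Lemma~\ref{l:trib}, with mouth $\tau^i_k$. Fix $i\ne j$ and let $T_{ij}\in I_{p+1}$. By \eqref{eq:range}, $p\ge2$ for large $r$. We show that with high probability the graph contains the path
\begin{equation}\label{eq:path}
i\to\tau^i_2\to\tau^i_3\to\dots\to\tau^i_p\to T_{ij}.
\end{equation}

For the first edge, take any $j'\ne i$. Suppose that in $[0,3K/r]$ the walker $W_i$ does not jump, while $W_{j'}$ jumps exactly once, into $B^i_2$. Then $T^\ell_{ij'}=\tau^i_2$, by \eqref{eq:range}. This has probability at least $c/(r(\log r)^2)\gg r^{-3/2}$, so the edge is present with high probability.

For $\tau^i_k\to\tau^i_{k+1}$, apply Step 2 to $B^i_{k-1},B^i_k,B^i_{k+1}$. Its assumptions hold because lines that have met stay together. Indeed, if a line from a later tributary met a line from an earlier one before its own mouth, it would join line $i$ too early.

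For the last edge, apply Step 2 to $B^i_{p-1},B^i_p,B^j_p$. A line from $B^j_p$ cannot meet a line from the other two sets before $T_{ij}$, since lines $i$ and $j$ would then meet before $T_{ij}$. The path has $O(r)$ edges, so a union bound gives \eqref{eq:path}.

By symmetry, $T_{ij}$ can also be reached from $j$, so $\widehat T_{ij}\le T_{ij}$. By Step 1, any $\tau\le t$ that can be reached from both satisfies $i\prec\tau$ and $j\prec\tau$, and hence $\tau\ge T_{ij}$. \qed

\subsection{Proof of Theorem \ref{T2}}
We rewire the population so that the data hardly change, while the clonal genealogy is nearly resampled. Fix $\delta>0$, $J\in\mathbb N$ and a multiple $t$ of $\delta$. Put $s_k=k\delta$ for $1\le k\le t/\delta$, and let $j_1,j_2,\dots$ be independent and uniform on $\{1,\dots,J\}$.

\medskip\noindent
\emph{Step 1: The rewiring.}
Suppose we have rewired at $s_1,\dots,s_{k-1}$. Let $a_1,\dots,a_q$ be the sites occupied at depth $s_k$ by the rewired clonal lines of the sample. If possible, choose by a fixed rule $qJ$ further distinct sites $b_l^j$, $l\le q$, $j\le J$, such that $b^j_l$ is a twin of $a_l$ at depth $s_k$. Then rewire at $s_k$ by exchanging $a_l$ and $b_l^{j_k}$ for all $l$. If no such choice exists, do nothing.

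The choice exists with high probability. To see this, condition on the history up to depth $s_k-\Delta$, apply Lemma~\ref{l:twins} with $n(J+1)$ in place of $J$, and choose the sites greedily.

Let $\cT'$ and $\cD'$ be the clonal genealogy and the data after all rewirings. A permutation does not change how lineages are grouped into cells. Moreover, the deeper arrows and jumps are independent of it and have a law invariant under permutations. Thus $(\cT',\cD')$ has the same law as $(\cT,\cD)$.

\medskip\noindent
\emph{Step 2: The data hardly change.}
Let $Q'$ be the law of a rewired gene tree given $\omega$ and $(j_k)$. Insert the rewirings in order of depth and apply Lemma~\ref{l:swap} to each. This gives
\[
\EE\|Q'^{\otimes L}-Q^{\otimes L}\|\le2\PP(G_t^c)+CL\frac{(\log r)^5}{r^3}\longrightarrow0 .
\]
Put $\psi=\PP_\omega(\cT'\in\mathcal A)$. Uniformly in $\mathcal A$ and $\mathcal B$,
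\[
\PP(\cT\in\mathcal A,\cD\in\mathcal B)=\EE\big[1_{\mathcal A}(\cT')\,Q'^{\otimes L}(\mathcal B)\big]=\EE\big[\psi\,Q^{\otimes L}(\mathcal B)\big]+o(1).
\]
Here $\EE\psi=\PP(\cT\in\mathcal A)$ and $\EE Q^{\otimes L}(\mathcal B)=\PP(\cD\in\mathcal B)$. So the difference in the theorem is at most $\sqrt{\operatorname{Var}\psi}+o(1)$.

\medskip\noindent
\emph{Step 3: The variance of $\psi$ is small.}
Let $\cT''$ come from a second rewiring of the same $\omega$, with independent indices. Then $\operatorname{Var}\psi$ is the covariance of $1_{\mathcal A}(\cT')$ and $1_{\mathcal A}(\cT'')$.

In the filtration generated by the arrows and both index sequences, each copy evolves as Kingman's coalescent. So the conditional probabilities of $\{\cT'\in\mathcal A\}$ and $\{\cT''\in\mathcal A\}$ are $[0,1]$-valued martingales. Each jumps only at the mergers of its own copy and is absolutely continuous between them. The covariance equals their expected quadratic covariation. It is therefore at most the expected number of times at which both copies have a merger.

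Let $O_s$ be the event that a line of the first copy shares a site with a line of the second at depth $s$. Simultaneous mergers occur at rate at most $n^21_{O_s}$. The expected number of mergers beyond depth $t$ is at most $n^3e^{-t}$. Hence
\[
\operatorname{Var}\psi\le n^2\int_0^t\PP(O_s)\,ds+n^3e^{-t}.
\]
At depth $s_k$, with high probability, the first copy moves to a uniformly chosen one of $J$ disjoint sets of sites. At most $n$ of these sets contain a line of the second copy, whose position does not depend on this choice. So $\PP(O_{s_k})\le n/J+o(1)$. Between rewirings, lines of different copies meet at total rate at most $n^2$. Therefore, uniformly in $\mathcal A$,
\[
\operatorname{Var}\psi\le n^2\big(\delta+t(n/J+n^2\delta)\big)+n^3e^{-t}+o(1).
\]
After letting $r\to\infty$, let $\delta\to0$ and $J\to\infty$, and finally $t\to\infty$. This proves the first assertion. For the second, sum over the three possible closest pairs, each of which has probability $1/3$. \qed

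\subsection{Proof of Theorem \ref{T3}}
Again we may take $n=3$.

For the first part, keep only $L=\lceil r^3(\log r)^8\rceil$ loci and put $h=r^{-25/4}$. With high probability, all $T_{ij}^\ell$ are at most $4\log r$. Given the trees, the number of differences between $i$ and $j$ at locus $\ell$ is Poisson with mean $\theta T^\ell_{ij}$. Divide it by $\theta$. By the Chernoff bound, the result differs from $T^\ell_{ij}$ by more than $h$ with probability at most
\[
2\exp\Big(-\frac{\theta h^2}{10\log r}\Big)\le2\exp\Big(-\frac{\sqrt r}{10\log r}\Big).
\]
So with high probability all $3L$ estimates are accurate to within $h$.

Two lineages of a locus that have not yet coalesced do so at rate $1$, whatever the history. Hence any two of the times, $T$ and $T'$, satisfy $\PP(0<T'-T\le4h)\le4h$. Since $L^2h\to0$, with high probability all distinct times are more than $4h$ apart. Two times are then equal exactly when their estimates differ by at most $2h$, and the estimates also give their order. We can thus construct the graph of Definition~\ref{def:est}. By Theorem~\ref{T1}, it yields each $T_{ij}$ to within $h\le r^{-6}$.

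For the second part, note that Definition~\ref{def:model} is consistent in $L$, and that $\cT^1,\cT^2,\dots$ are exchangeable given $\cT$. By de Finetti's theorem their empirical law has a limit $Q_\infty$, and given $(\cT,Q_\infty)$ they are independent with law $Q_\infty$.

At each locus, count for $i=1,2,3$ the sites at which genome $i$ differs from both others. Given the gene tree, these counts are independent and Poisson with means $\theta\beta_i/2$, where $\beta_i+\beta_j=2T^\ell_{ij}$. The sequences determine the limiting empirical law of the counts. Its generating function gives the Laplace transform of $(\beta_1,\beta_2,\beta_3)$ under $Q_\infty$ on the cube $[0,\theta/2]^3$, and so it determines $Q_\infty$. Now simulate $L=\lceil r^3(\log r)^8\rceil$ independent trees from $Q_\infty$. Jointly with $\cT$ they have the law of $\cD$, and Theorem~\ref{T1} applies. \qed

\begin{thebibliography}{99}
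\bibitem{ABFW} F.~Alberti, M.~Birkner, W.-T.~L.~Fan and J.~Wakeley. A conditional coalescent for diploid exchangeable population models given the pedigree. arXiv:2505.15481, 2025.
\bibitem{BP} F.~Baumdicker and P.~Pfaffelhuber. The infinitely many genes model with horizontal gene transfer. arXiv:1301.6547, 2013.
\bibitem{BS} E.~Bolthausen and A.-S.~Sznitman. On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.} 9, 2002.
\bibitem{Cro} N.~J.~Croucher et al. Rapid phylogenetic analysis of large samples of recombinant bacterial whole genome sequences using Gubbins. \emph{Nucleic Acids Res.} 43, 2015.
\bibitem{DR} C.~Daskalakis and S.~Roch. Species trees are recoverable from unrooted gene tree topologies under a constant rate of horizontal gene transfer. arXiv:1508.01962, 2015.
\bibitem{DF} X.~Didelot and D.~Falush. Inference of bacterial microevolution using multilocus sequence data. \emph{Genetics} 175, 2007.
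\bibitem{DLDF} X.~Didelot, D.~Lawson, A.~Darling and D.~Falush. Inference of homologous recombination in bacteria using whole-genome sequences. \emph{Genetics} 186, 2010.
\bibitem{Dix} P.~D.~Dixit, T.~Y.~Pang, F.~W.~Studier and S.~Maslov. Recombinant transfer in the basic genome of \emph{E.~coli}. arXiv:1507.03972, 2015.
\bibitem{FNW} W.-T.~L.~Fan, M.~Newman and J.~Wakeley. Quenched coalescent for diploid population models with selfing and overlapping generations. arXiv:2510.26115, 2025.
\bibitem{Feil} E.~J.~Feil et al. Recombination within natural populations of pathogenic bacteria: short-term empirical estimates and long-term phylogenetic consequences. \emph{Proc. Natl. Acad. Sci. USA} 98, 2001.
\bibitem{HIH} E.~Hayman, A.~Ignatieva and J.~Hein. Recoverability of ancestral recombination graph topologies. arXiv:2110.04848, 2021.
\bibitem{HW} J.~Hedge and D.~J.~Wilson. Bacterial phylogenetic reconstruction from whole genomes is robust to recombination but demographic inference is not. \emph{mBio} 5, e02158-14, 2014.
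\bibitem{King} J.~F.~C.~Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13, 1982.
\bibitem{KLW} L.~Kubatko, S.~Linz and K.~Wicke. Revisiting a random model of lateral gene transfer in phylogenetics. arXiv:2607.14653, 2026.
\bibitem{MB} R.~Milkman and M.~M.~Bridges. Molecular evolution of the \emph{Escherichia coli} chromosome. III. Clonal frames. \emph{Genetics} 126, 1990.
\bibitem{NWF} M.~Newman, J.~Wakeley and W.-T.~L.~Fan. Conditional gene genealogies given the population pedigree for a diploid Moran model with selfing. arXiv:2411.13048, 2024.
\bibitem{OS} D.~Olds and S.~Sullivant. Identifiability of a simple model of lateral gene transfer. arXiv:2609.12312, 2026.
\bibitem{RS} S.~Roch and S.~Snir. Recovering the tree-like trend of evolution despite extensive lateral genetic transfer: a probabilistic analysis. arXiv:1206.3520, 2012.
\bibitem{SFN} T.~Sakoparnig, C.~Field and E.~van Nimwegen. Whole genome phylogenies reflect the distributions of recombination rates for many bacterial species. \emph{eLife} 10, e65366, 2021. Preprint: bioRxiv 601914v1.
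\bibitem{SLHS} M.~Steel, S.~Linz, D.~H.~Huson and M.~J.~Sanderson. Identifying a species tree subject to random lateral gene transfer. arXiv:1211.7307, 2012.
\bibitem{SB} C.~M.~Stott and L.-M.~Bobay. Impact of homologous recombination on core genome phylogenies. \emph{BMC Genomics} 21, 2020.
\bibitem{WH} C.~Wiuf and J.~Hein. The coalescent with gene conversion. \emph{Genetics} 155, 2000.
\end{thebibliography}
\end{document}
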